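\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt}

\def\A {{\mathcal A}}
\def\B {{\mathcal B}}
\def\R {{\mathcal R}}
\def\X {{\mathcal X}}
\def\Pa {{\mathcal P}}

\begin{document}
\title{A short proof of the global decomposition theorem for excluding immersions in graphs with no edge-cut of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
Liu proved that if a graph has no edge-cut of order three and does not contain $H$ as an immersion, then it has a tree-cut decomposition of bounded adhesion in which every torso, after a bounded number of edges are deleted, has too few vertices of large degree to contain $H$.
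We give a short proof of this theorem in its full form.
The proof relies only on the max-flow min-cut theorem and the Grid Minor Theorem.
It uses no tangles and assumes no earlier result about immersions.
It also shows that the adhesion and the number of deleted edges can be bounded by a polynomial in the size of $H$.
\end{abstract}

\section{Introduction}

Graphs are finite and may have loops and parallel edges, and a loop contributes two to the degree of its end.
An {\it $H$-immersion} in a graph $G$ consists of an injection $\pi: V(H) \rightarrow V(G)$ and pairwise edge-disjoint subgraphs of $G$, one for each edge of $H$: a path between $\pi(u)$ and $\pi(v)$ for an edge with distinct ends $u,v$, and a cycle through $\pi(u)$ for a loop at $u$.
We write $n_k(H)$ for the number of vertices of degree at least $k$ in $H$.
If $G$ contains an $H$-immersion, then $n_k(G) \geq n_k(H)$ for every $k$.
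Structure theorems for immersions provide approximate converses of this observation.

Wollan \cite{w} and DeVos, McDonald, Mohar and Scheide \cite{dmms} showed that a graph with no $K_t$-immersion can be split along small edge-cuts into pieces with few vertices of degree at least about $t^2$.
McCarty, McFarland and Wollan \cite{mmw} recently proved a theorem of this type for group-labelled graphs.
The degree thresholds in these results are much larger than the degrees of the excluded graph.
Exact thresholds require a further hypothesis, since a planar cubic graph contains no $K_{3,3}$-immersion however large it is.
Chudnovsky, Dvo\v{r}\'{a}k, Klimo\v{s}ov\'{a} and Seymour \cite{cdks} proved that a 4-edge-connected graph of large enough tree-width contains any fixed graph of maximum degree four as an immersion, and Marx and Wollan \cite{mw} treated larger degrees under higher edge-connectivity.
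Liu \cite{l_global} obtained exact thresholds for all graphs with no edge-cut of order three.
The purpose of this paper is to give a short proof of Liu's theorem.

\subsection{Main result}

For $Y \subseteq V(G)$, let $\delta_G(Y)$, or simply $\delta(Y)$, be the set of edges with exactly one end in $Y$.
We say that $G$ has {\it no edge-cut of order three} if $|\delta(Y)| \neq 3$ for every $Y \subseteq V(G)$.

\begin{dfn}
{\rm A {\it tree-cut decomposition} $(T,\X)$ of $G$ consists of a tree $T$ and a partition $\X=(X_t: t \in V(T))$ of $V(G)$ into possibly empty sets, called {\it bags}.
\begin{itemize}
	\item Its {\it adhesion} is the maximum of $|\delta(Y)|$, where $Y$ is the union of the bags in a component of $T-e$ for some $e \in E(T)$. (It is 0 if $T$ has no edge.)
	\item The {\it torso} $G_t$ at a node $t$ arises from $G$ as follows: for each component of $T-t$, the union of its bags is replaced by one new vertex, called a {\it peripheral vertex}, and the loops at this vertex are discarded. We regard the edges of $G_t$ as edges of $G$.
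\end{itemize}}
\end{dfn}

Following \cite{l_global}, we call a graph {\it exceptional} if it has a loop and has only one vertex of degree at least two.

\begin{theorem} \label{main}
For all positive integers $d$ and $h$, there are integers $\eta$ and $\xi$, bounded by a polynomial in $d$ and $h$, with the following property.
Let $H$ be a graph with $h$ vertices and maximum degree $d$.
Let $H'$ be obtained from $H$ by subdividing an edge if $H$ is exceptional, and let $H'=H$ otherwise.
If $G$ has no edge-cut of order three and no $H$-immersion, then $G$ has a tree-cut decomposition $(T,\X)$ of adhesion at most $\eta$ in which every node $t$ has a set $Z_t$ of at most $\xi$ edges and an integer $k_t$ with $0 \leq k_t \leq d$ such that
\begin{enumerate}
	\item $n_{k_t}(G_t-Z_t) < n_{k_t}(H')$,
	\item every peripheral vertex has degree less than $k_t$ in $G_t-Z_t$,
	\item if $t$ is not a leaf or is the only node, then every vertex of $X_t$ has degree at least $k_t$ in $G_t-Z_t$, and
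	\item if $t$ is a leaf and is not the only node, then $|X_t| \leq 1$.
\end{enumerate}
\end{theorem}

Statement 1 for non-exceptional $H$ is the main theorem of \cite{l_global} (Theorem 1.4 there), and Statements 1--4 form its comprehensive version (Theorem 4.6 there).
No explicit bounds on $\eta$ and $\xi$ are stated in \cite{l_global}.

Liu's proof imports two theorems from the long paper \cite{l_ep}.
One states that every edge-tangle of large order in a graph with no edge-cut of order three controls a large ``thorns'' \cite[Theorem 6.4]{l_ep}.
The other describes the structure of the graph relative to such an edge-tangle \cite[Theorem 4.6]{l_ep}.
The local structures are then made compatible with one another by developing smooth tree-cut decompositions, segregators and guards.

We keep Liu's notion of thorns and the division into these three tasks, but we give a short argument for each task.
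Apart from the max-flow min-cut theorem, we quote only the Grid Minor Theorem, in the form of Theorem \ref{grid} below.
That theorem is already an ingredient of \cite{l_ep}, and it involves neither immersions nor edge-cuts.

\subsection{Proof sketch and organization}

A thorns is a family of edge-disjoint connected subgraphs that pairwise intersect.
It behaves like one vertex of large degree.

In Section \ref{sec:local}, we place the vertices of $H$ in $G$ greedily, in order of decreasing degree, subject to a cut condition that allows all of them to send their edges to the thorns.
If every vertex is placed, then we obtain an $H$-immersion.
If the process stops at a vertex of degree $k$, then one counting inequality gives a bounded set of edges whose deletion cuts off each unused vertex from the thorns by fewer than $k$ edges.
The greedy strategy goes back to the ``spiders'' of \cite{mw,l_ep}.
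Lemma \ref{route} is a weak edge version of the linkage lemma for clique minors of Robertson and Seymour \cite{rsXIII}, and Lemma \ref{stuck} takes the place of the Menger-type results in \cite{rsXXIII,mw,l_ep}; see also \cite{dk}.
We prove both lemmas directly.

In Section \ref{sec:thorns}, we find the thorns.
We enlarge the branch sets of a grid minor until they cover the whole graph, so that every jump over the grid is a single edge.
If long jumps occur everywhere, then they connect many disjoint paths to each other.
Otherwise, in a region with no long jump, the absence of edge-cuts of order three lets every row cross every column.
The distinction between long and short jumps, the use of a fourth path at a branch vertex, and the pairing of jumps through a connected subgraph come from \cite{cdks}.
Covering the graph by the branch sets is what reduces them to two short cases.

In Section \ref{sec:global}, we build the decomposition from the root downwards, following the scheme used for minors by Robertson and Seymour \cite{rsX,rsXVI}.
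It is remarked in \cite{l_global} that it is unclear how to apply such a scheme to immersions.
We do so by intersecting the local structure with the set $X$ that remains to be decomposed and adding $\delta(X)$ to the deleted edges.
The local structures at different nodes then never have to be compared.

\subsection{Definitions and tools}

We write $[n]=\{1,\ldots,n\}$ and $V=V(G)$.
A path may have only one vertex.
A set of vertices is {\it connected} if it induces a connected subgraph.
A {\it weight} on $G$ is a function $w$ from $V$ to the nonnegative integers, and $w(Y)=\sum_{v \in Y}w(v)$.
The {\it $g \times g$ grid} has vertex set $[g]^2$, and two points are adjacent if they are at Euclidean distance one.

\begin{theorem}[\cite{rsV,cc}] \label{grid}
There is a polynomial $\omega$ with positive integer coefficients such that if $G$ has no $g \times g$ grid minor and $\mu$ is a weight on $G$, then there is a set $W$ of at most $\omega(g)$ vertices such that every component of $G-W$ has weight at most $\mu(V)/2$.
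\end{theorem}

This is the Grid Minor Theorem of Robertson and Seymour \cite{rsV} with the polynomial bound of Chekuri and Chuzhoy \cite{cc}.
The set $W$ is a suitable bag of a tree-decomposition of width less than $\omega(g)$ (see \cite[Lemma 7.19]{book}).
The next two lemmas are standard.

\begin{lemma} \label{menger}
Let $w$ be a weight on $G$ with $w(V)=n$, and let $R_1,\ldots,R_n \subseteq V$.
Suppose that every $Y \subseteq V$ satisfies
\begin{equation} \label{cut}
w(V-Y)+|\delta(Y)|+|\{i: R_i \cap Y \neq \emptyset\}| \geq n.
\end{equation}
Then there are edge-disjoint paths $P_1,\ldots,P_n$ such that $P_i$ ends in $R_i$ for each $i$, and exactly $w(v)$ of the paths start at $v$ for each $v \in V$.
\end{lemma}

\begin{pf}
Give every edge of $G$ capacity 1, and add an arc of capacity $w(v)$ from a source to each vertex $v$.
For each $i$, add a node that receives arcs of infinite capacity from $R_i$ and sends an arc of capacity 1 to a sink.
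By (\ref{cut}) and the max-flow min-cut theorem, there is an integral flow of value $n$, and it yields the paths.
\end{pf}

\begin{lemma} \label{uncross}
If $A_1,\ldots,A_n \subseteq V$ satisfy $|\delta(A_i)| \leq b$ for all $i$, then there are pairwise disjoint sets $A_i' \subseteq A_i$ with the same union such that $|\delta(A_i')| \leq b$ for all $i$.
\end{lemma}

\begin{pf}
Any two sets $A,A'$ satisfy $|\delta(A-A')|+|\delta(A'-A)| \leq |\delta(A)|+|\delta(A')|$.
So if two of the given sets intersect, then we can delete their intersection from one of them and keep the bound $b$.
Repeat this until the sets are disjoint.
\end{pf}

\section{Excluding immersions with respect to a thorns} \label{sec:local}

A {\it thorns of order $m$} in $G$ is a list of $m$ nonempty connected subgraphs, called its {\it members}, such that any two members are edge-disjoint and have a common vertex.
Members may be edgeless, so $m$ copies of a single vertex form a thorns of order $m$.

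Throughout this section, $D$ is a positive integer and $\B$ is a thorns in $G$ of order at least $D^3+2D$.
A set $Y \subseteq V$ is {\it small} if it is disjoint from some member of $\B$.
Subsets of small sets are small.
A member that meets a small set $Y$ also has a vertex outside $Y$, so it contains an edge of $\delta(Y)$.
Hence $Y$ meets at most $|\delta(Y)|$ members.
Since $D^3+2D \geq (2D+1)D$, we obtain the following.
\begin{equation} \label{union}
\mbox{A union of at most $2D+1$ small sets $Y$, each with $|\delta(Y)|<D$, is small.}
\end{equation}
We call a weight $w$ {\it feasible} if $w(Y) \leq |\delta(Y)|$ for every small set $Y$.

\begin{lemma} \label{route}
Let $n \leq D$ be even, and let $s_1,\ldots,s_n$ be vertices, not necessarily distinct.
If the weight $w(v)=|\{i: s_i=v\}|$ is feasible, then there are edge-disjoint paths joining $s_{2i-1}$ to $s_{2i}$ for $i \in [n/2]$.
\end{lemma}

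\begin{pf}
Fix $n$ members $B_1,\ldots,B_n$ of $\B$.
For each $j \in [n]$, feasibility gives (\ref{cut}) with $R_1=\cdots=R_n=V(B_j)$.
So there is a system $\Pa_j$ of $n$ edge-disjoint paths from $s_1,\ldots,s_n$ to $B_j$.
Truncate each of these paths as soon as it has used edges of $n$ different members, if this ever happens.
Now the $n^2$ paths use edges of at most $n^3$ members in total.
Hence there is a set $\R$ of $n$ members, other than $B_1,\ldots,B_n$, none of whose edges lies on these paths.
Let $G'$ be obtained from $G$ by deleting the edges of the members in $\R$.

We claim that (\ref{cut}) holds in $G'$ for the vertex sets of the members in $\R$.
Suppose that $Y$ violates it.
Then $|\delta_{G'}(Y)|<n$, and $Y$ is disjoint from some member in $\R$.
So every member outside $\R$ that meets $Y$ contains an edge of $\delta_{G'}(Y)$, and there are fewer than $n$ such members.
In particular, $Y$ is disjoint from $B_j$ for some $j \in [n]$.
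Each path in $\Pa_j$ lies in $G'$, and it either ends in $B_j$ or uses edges of $n$ members outside $\R$.
In both cases it has a vertex outside $Y$.
Therefore $|\delta_{G'}(Y)| \geq w(Y)$, so $Y$ satisfies (\ref{cut}), a contradiction.

By Lemma \ref{menger}, $G'$ has edge-disjoint paths from $s_1,\ldots,s_n$ to distinct members in $\R$.
Let $F_i$ be the union of the path from $s_i$ and its member.
The graphs $F_1,\ldots,F_n$ are connected, edge-disjoint and pairwise intersecting, so $F_{2i-1} \cup F_{2i}$ contains the $i$-th path that we need.
\end{pf}

\bigskip

The next lemma describes $G$ when a feasible weight cannot be increased.
For three sets, the inequality (\ref{ineq}) in its proof is classical (see \cite{lov}).

\begin{lemma} \label{stuck}
Let $w$ be a feasible weight, and let $k$ be a positive integer with $w(V)+k \leq D$.
Let $U \subseteq V$ be such that for every $v \in V-U$, increasing $w(v)$ by $k$ destroys feasibility.
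Then there are a set $Z$ of at most $2D^2$ edges and a family $\A$ of pairwise disjoint small sets covering $V-U$ such that $|\delta(A)-Z|<k$ for every $A \in \A$.
\end{lemma}

\begin{pf}
Let $N$ be the set of vertices in $V-U$ that lie in no small set $A$ with $|\delta(A)|<k$.
By assumption, every vertex of $N$ lies in a small set $S$ with
$$|\delta(S)| \leq w(S)+k-1 < D.$$
Choose a minimal family of such sets that covers $N$.

\medskip
\noindent{\bf Claim 1:} This family has at most $2D$ members.

\noindent{\bf Proof of Claim 1:}
Suppose that $S_1,\ldots,S_q$ are distinct members, where $q=2D+1$.
Let $C_i$ be the set of vertices that lie in $S_i$ and in no other of these $q$ sets, and let $L_j$ be the set of vertices that lie in at least $j$ of them.
Then
\begin{equation} \label{ineq}
\sum_{i=1}^q |\delta(C_i)| + \sum_{j=3}^q |\delta(L_j)| \leq \sum_{i=1}^q |\delta(S_i)|.
\end{equation}
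To see this, consider an edge $xy$, let $I=\{i: x \in S_i\}$ and $J=\{i: y \in S_i\}$, and assume $|I| \leq |J|$.
The edge contributes $|I \triangle J|$ to the right side.
If $|I|=|J|=1$, then it contributes the same amount to the left side.
Otherwise it contributes at most $|J|-|I| \leq |I \triangle J|$ to the left side.

By the minimality of the family, each $C_i$ contains a vertex of $N$.
Since $C_i$ is small, $|\delta(C_i)| \geq k$.
Each $L_j$ is small by (\ref{union}), so $|\delta(L_j)| \geq w(L_j)$.
Thus (\ref{ineq}) gives
$$qk+\sum_{j=3}^q w(L_j) \leq q(k-1)+\sum_{i=1}^q w(S_i) = q(k-1)+\sum_{j=1}^q w(L_j).$$
Hence $q \leq w(L_1)+w(L_2) \leq 2D$, a contradiction.
$\Box$
\medskip

Let $S^*$ be the union of the family, and let $Z=\delta(S^*)$.
By Claim 1 and (\ref{union}), $S^*$ is small and $|Z| \leq 2D^2$.
By the definition of $N$ and Lemma \ref{uncross}, $V-(U \cup N)$ is covered by pairwise disjoint small sets $A$ with $|\delta(A)|<k$.
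Let $\A$ consist of $S^*$ and the sets $A-S^*$.
Since $\delta(A-S^*) \subseteq \delta(A) \cup Z$, this family is as required.
\end{pf}

\begin{lemma} \label{local}
Let $H$ be a non-exceptional graph with at most $h$ vertices and maximum degree $d$, and let $D=2dh$.
Suppose that $|V| \geq |V(H)|$ and $G$ has no $H$-immersion.
Then there are $k \in [d]$, a set $Z$ of at most $2D^2$ edges, and a family $\A$ of pairwise disjoint small sets such that
\begin{enumerate}
	\item $|\delta(A)-Z|<k$ for every $A \in \A$, and
	\item fewer than $n_k(H)$ vertices lie in no member of $\A$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $H^+$ be obtained from $H$ by deleting the isolated vertices and subdividing every loop once.
The degrees of $H^+$ lie in $[d]$ and sum to at most $D$.
List the vertices of $H^+$ with the original vertices first, in order of non-increasing degree, and the subdivision vertices last.
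Starting with the feasible weight $w=0$, we try to choose images $\pi(u) \in V$ in this order.

Let $u$ be the next vertex, and let $k$ be its degree.
If $u$ is an original vertex, then let $U$ be the set of images chosen so far.
If $u$ subdivides a loop at $u'$, then let $U=\{\pi(u')\}$.
In both cases $|U|<n_k(H)$.
In the first case this follows from the ordering.
In the second case $k=2$, and $n_2(H) \geq 2$ because $H$ has a loop and is not exceptional.

If for some $v \in V-U$ we can increase $w(v)$ by $k$ and keep $w$ feasible, then we do so and set $\pi(u)=v$.
If there is no such $v$, then Lemma \ref{stuck} gives the required $Z$ and $\A$.

So we may assume that every vertex of $H^+$ receives an image.
By Lemma \ref{route}, there are edge-disjoint paths, one joining $\pi(u)$ to $\pi(u')$ for each edge $uu'$ of $H^+$.
The map $\pi$ is injective on the original vertices.
For a loop of $H$ at $u$, we have two edge-disjoint paths between $\pi(u)$ and a different vertex, and their union contains a cycle through $\pi(u)$.
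Since $|V| \geq |V(H)|$, we can extend $\pi$ to the isolated vertices of $H$.
This gives an $H$-immersion, a contradiction.
\end{pf}

\section{Thorns in 3-edge-cut free graphs} \label{sec:thorns}

A {\it $g$-grid partition} of $G$ is a partition of $V$ into nonempty connected sets $V_p$ for $p \in [g]^2$, called {\it cells}, such that $G$ has an edge between $V_p$ and $V_{p'}$ whenever $p$ and $p'$ are adjacent in the grid.
Other pairs of cells may be joined as well.
A connected graph with a $g \times g$ grid minor has such a partition, since the remaining vertices can be absorbed into the branch sets one at a time.

We call $p$ the {\it position} of the vertices in $V_p$.
For $S \subseteq [g]^2$, let $G\langle S \rangle$ be the subgraph induced by $\bigcup_{p \in S}V_p$.
It is connected whenever $S$ is connected in the grid.

\begin{lemma} \label{grid_thorns}
Let $m \geq 2$, $L=(2m+1)(6m+1)$, $N=12m(m-1)$ and $g=(2N+1)L$.
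If $G$ has a $g$-grid partition and has no edge-cut of order three, then $G$ has a thorns of order $m$ in which every member meets at least $m$ cells.
\end{lemma}

\begin{pf}
Call an edge {\it long} if the positions of its ends differ by more than $m$ in some coordinate.

\medskip
\noindent{\bf Case 1:} Some $L \times L$ square of positions contains no end of a long edge.

Divide this square into blocks $Q_{i,j}$ of side $6m+1$, for $i,j \in [2m+1]$, where $i$ is the horizontal index.
Call $Q_{i,j}$ {\it even} if both $i$ and $j$ are even.

\medskip
\noindent{\bf Claim 1:} For every even block $Q$, there are four edge-disjoint paths that start at a common vertex of $G\langle Q \rangle$, end in the four blocks sharing a side with $Q$ (one in each), and have all their other vertices in $G\langle Q \rangle$.

\noindent{\bf Proof of Claim 1:}
By a {\it row} or {\it column} we mean the connected subgraph induced by the cells in a row or column of $Q$.
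Take a path $P$ that visits the cells of the middle row in order, from the leftmost to the rightmost.
Take a shortest path in the middle column from its top cell to $P$, and let $v$ be its end on $P$.
Then $v$ lies in the central cell of $Q$, and there are three edge-disjoint paths from $v$ to cells on the boundary of $Q$.

Let $R_1,\ldots,R_4$ be the sets of vertices of $G\langle Q \rangle$ that have a neighbor in the left, right, upper and lower block, respectively.
It suffices to apply Lemma \ref{menger} to $G\langle Q \rangle$, with weight 4 on $v$ and 0 elsewhere, and to extend each path by one edge.
So suppose that (\ref{cut}) fails.
Then some set $Y$ of vertices of $G\langle Q \rangle$ contains $v$, satisfies $|\delta_{G\langle Q \rangle}(Y)| \leq 3$, and is disjoint from some $R_i$.
Passing to the component containing $v$, we may assume that $Y$ is connected.

Say $Y \cap R_1=\emptyset$; the other cases are the same up to exchanging rows and columns.
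Every row meets $R_1$, so every row that meets $Y$ contains an edge of $\delta_{G\langle Q \rangle}(Y)$.
Hence $Y$ meets at most three rows.
Every column intersects a row that is disjoint from $Y$, so in the same way $Y$ meets at most three columns.
Since $Y$ is connected and no long edge has an end in $Y$, every vertex of $Y$ is within $2m$ of the center of $Q$ in both coordinates.

It follows that all neighbors of $Y$ lie in $G\langle Q \rangle$, so $|\delta_G(Y)| \leq 3$.
It also follows that $Y$ avoids the boundary cells of $Q$, so the three paths from $v$ show that $|\delta_G(Y)| \geq 3$.
Thus $G$ has an edge-cut of order three, a contradiction.
$\Box$
\medskip

For even $j$, let $F_j$ be the union of the graphs $G\langle Q_{i,j} \rangle$ with $i$ odd and the left and right paths given by Claim 1 for the blocks $Q_{i,j}$ with $i$ even.
For even $i$, let $F_i'$ be the union of the graphs $G\langle Q_{i,j} \rangle$ with $j$ odd and the upper and lower paths for the blocks $Q_{i,j}$ with $j$ even.
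These $2m$ graphs are connected.
They are edge-disjoint, because every edge of one of the paths has an end in its own even block and no end in another even block.
Moreover, $F_i'$ meets $F_j$ at the common start of the four paths of $Q_{i,j}$.
So the graphs $F_{2s} \cup F'_{2s}$ for $s \in [m]$ form a thorns.
Each of them contains a whole block and hence meets at least $m$ cells.

\medskip
\noindent{\bf Case 2:} Every $L \times L$ square of positions contains an end of a long edge.

For each $i \in [N]$, choose a long edge $a_ib_i$ such that the position $(x_i,y_i)$ of $a_i$ satisfies $(2i-1)L<x_i,y_i \leq 2iL$.
Let $(x_i',y_i')$ be the position of $b_i$.
We will use only that all $x_i$ and $y_i$ lie in $\{L+1,\ldots,g-L\}$, that the $x_i$ pairwise differ by more than $2m$, and that the same holds for the $y_i$.
These properties are preserved by exchanging the coordinates and by reflecting the second coordinate.
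So we may assume that at least $N/4$ indices $i$ satisfy both $|x_i'-x_i|>m$ and $y_i'>m$.

For each such $i$, at most one index $j$ satisfies $|x_i'-x_j| \leq m$, and it differs from $i$.
A loopless digraph with out-degrees at most one is 3-colorable.
Hence there is a set $I$ of $N/12=m(m-1)$ indices such that
$$y_i'>m \quad \mbox{and} \quad |x_i'-x_j|>m \quad \mbox{for all } i,j \in I.$$

Let $K$ consist of the top row $\{(x,g): x \in [g]\}$ and the vertical segments $\{(x_i',y): y_i' \leq y \leq g\}$ for $i \in I$.
Then $G\langle K \rangle$ is connected and contains $b_i$ for every $i \in I$.
Split $I$ into pairs $\{i,j\}$ and join $b_i$ to $b_j$ by a path in $G\langle K \rangle$ for each pair, so that the total length is minimum.
These paths are edge-disjoint, since otherwise we could delete a common edge from two of them and pair their four ends differently.
There are $\binom{m}{2}$ pairs, so we can match them with the 2-element subsets of $[m]$.
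If $\{i,j\}$ is matched with $\{s,t\}$, where $i<j$ and $s<t$, then set $c(i)=s$ and $c(j)=t$, and let $W_{s,t}$ be the path from $b_i$ to $b_j$ together with the edges $a_ib_i$ and $a_jb_j$.

For $s \in [m]$, we define a path $\Pi_s$ in the grid.
It runs along the row $y=s$ from $(1,s)$ to $(g,s)$, except that for each $i \in I$, the part between $(x_i-s,s)$ and $(x_i+s,s)$ is replaced by an arch.
This arch goes straight up from $(x_i-s,s)$ to height $y_i+s-c(i)$, then horizontally to the column $x_i+s$, and then straight down.
Its height is greater than $s$ and less than $g$.

Arches for different $i$ use disjoint sets of columns.
For fixed $i$, the arches are nested, as their half-width and their height both grow by one with $s$.
So $\Pi_1,\ldots,\Pi_m$ are pairwise disjoint.
They avoid $K$, because the vertical segments of $K$ lie above height $m$ in columns that contain no point of an arch.
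Finally, $\Pi_{c(i)}$ passes through $(x_i,y_i)$ for every $i \in I$.

Thus each $W_{s,t}$ meets both $G\langle \Pi_s \rangle$ and $G\langle \Pi_t \rangle$, and all the graphs $W_{s,t}$ and $G\langle \Pi_s \rangle$ are pairwise edge-disjoint.
So the graphs $G\langle \Pi_s \rangle \cup \bigcup_{t>s}W_{s,t}$ for $s \in [m]$ form a thorns, and each meets at least $g \geq m$ cells.
\end{pf}

\bigskip

A weight $\mu$ is {\it well-linked} if $|\delta(Y)| \geq \min\{\mu(Y),\mu(V-Y)\}$ for every $Y \subseteq V$.
We now find a thorns that cannot be separated from most of a well-linked weight by few edges.

\begin{lemma} \label{linked_thorns}
For all positive integers $m$ and $\beta$, there is an integer $\theta>\beta$, bounded by a polynomial in $m$ and $\beta$, with the following property.
If $G$ has no edge-cut of order three and $\mu$ is a well-linked weight with $\mu(V) \geq \theta$, then $G$ has a thorns of order at least $m$ such that $\mu(Y) \leq \beta$ for every small set $Y$ with $|\delta(Y)| \leq \beta$.
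\end{lemma}

\begin{pf}
We may assume that $m>\beta(\beta+1)$.
Let $g$ be given by Lemma \ref{grid_thorns}, and let $\theta=2\beta\omega(g)+1$.
A well-linked weight is supported on one component, so we may assume that $G$ is connected.

Call a set $Y$ {\it light} if $|\delta(Y)| \leq \beta$ and $\mu(Y) \leq \beta$.
It suffices to find a thorns of order $m$ with no member inside a light set.
Indeed, if $Y$ is small and $|\delta(Y)| \leq \beta$, then $V-Y$ contains a member and so is not light.
Hence $\mu(V-Y)>\beta$, and well-linkedness gives $\mu(Y) \leq |\delta(Y)| \leq \beta$.
If some vertex lies in no light set, then we take $m$ copies of this vertex.
So we may assume that the light sets cover $V$.

Since $G$ is connected and $V$ is not light, a light set induces at most $\beta$ components, and each of them is light.
So by Lemma \ref{uncross},
\begin{equation} \label{refine}
\mbox{a union of $n$ light sets has a partition into at most $\beta n$ connected light sets.}
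\end{equation}
Choose a partition $\Pa$ of $V$ into as few connected light sets as possible.

\medskip
\noindent{\bf Claim 1:} Every light set $Y$ meets at most $\beta(\beta+1)$ parts of $\Pa$.

\noindent{\bf Proof of Claim 1:}
A part that meets both $Y$ and $V-Y$ contains an edge of $\delta(Y)$, so there are at most $\beta$ such parts.
Hence the union of all parts that meet $Y$ is a union of at most $\beta+1$ light sets.
By (\ref{refine}), it has a partition into at most $\beta(\beta+1)$ connected light sets, and the claim follows from the minimality of $\Pa$.
$\Box$

\medskip
\noindent{\bf Claim 2:} The graph obtained from $G$ by contracting every part of $\Pa$ has a $g \times g$ grid minor.

\noindent{\bf Proof of Claim 2:}
Otherwise, by Theorem \ref{grid}, there is a union $W$ of at most $\omega(g)$ parts such that the vertex set $C$ of every component of $G-W$ satisfies $\mu(C) \leq \mu(V)/2$.
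By well-linkedness, $\mu(C) \leq |\delta(C)|$.
The sets $\delta(C)$ are disjoint subsets of $\delta(W)$, so $\mu(V) \leq \mu(W)+|\delta(W)| \leq 2\beta\omega(g)<\theta$, a contradiction.
$\Box$
\medskip

By Claim 2, $G$ has a $g$-grid partition in which every cell is a union of parts of $\Pa$.
Lemma \ref{grid_thorns} gives a thorns of order $m$ in which every member meets at least $m>\beta(\beta+1)$ parts.
By Claim 1, no member lies inside a light set.
\end{pf}

\section{The global decomposition} \label{sec:global}

The following lemma constructs one node of the decomposition.

\begin{lemma} \label{step}
For all positive integers $d$ and $h$, there is an integer $\eta_0$, bounded by a polynomial in $d$ and $h$, with the following property.
Let $H$ be a non-exceptional graph with at most $h$ vertices and maximum degree $d$.
Let $G$ be a graph with at least $|V(H)|$ vertices, no edge-cut of order three and no $H$-immersion.
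Then for every nonempty $X \subseteq V$ with $|\delta(X)| \leq \eta_0$, there are pairwise disjoint nonempty proper subsets $Y_1,\ldots,Y_p$ of $X$ (possibly $p=0$), an integer $k \in [d]$, and a set $Z \supseteq \delta(X)$ of at most $2\eta_0$ edges such that
\begin{enumerate}
	\item $|\delta(Y_i)| \leq \eta_0$ and $|\delta(Y_i)-Z|<k$ for every $i \in [p]$, and
	\item $|X-(Y_1 \cup \cdots \cup Y_p)|<n_k(H)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $D=2dh$, $m=D^3+2D$ and $\beta=2D^2+d$.
Let $\theta$ be given by Lemma \ref{linked_thorns}, and let $\eta_0=\theta+\beta$.

If $X$ has a partition into nonempty sets $Y_1,Y_2$ with $|\delta(Y_1)| \leq \eta_0$ and $|\delta(Y_2)| \leq \eta_0$, then we take these two sets, $k=1$ and $Z=\delta(Y_1) \cup \delta(Y_2)$.
So assume that there is no such partition.
For $v \in X$, let $\mu(v)$ be the number of edges of $\delta(X)$ incident with $v$, and let $\mu(v)=0$ for $v \notin X$.

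\medskip
\noindent{\bf Claim 1:} The weight $\mu$ is well-linked.

\noindent{\bf Proof of Claim 1:}
Let $Y \subseteq V$.
We may assume that $X \cap Y$ and $X-Y$ are nonempty, for otherwise $\mu(Y)=0$ or $\mu(V-Y)=0$.
By symmetry, we may then assume that $|\delta(X \cap Y)|>\eta_0$.
So $\mu(Y)+|\delta(Y)| \geq |\delta(X \cap Y)| > \eta_0 \geq \mu(V)$, and hence $|\delta(Y)|>\mu(V-Y)$.
$\Box$

\medskip
\noindent{\bf Claim 2:} There is a thorns of order at least $m$ such that every small set $A$ with $|\delta(A)| \leq \beta$ satisfies $\mu(A) \leq \theta$ and $X \not\subseteq A$.

\noindent{\bf Proof of Claim 2:}
If $\mu(X) \leq \theta$, then take $m$ copies of any vertex of $X$.
Otherwise take the thorns given by Lemma \ref{linked_thorns}, for which $\mu(A) \leq \beta<\theta<\mu(X)$.
$\Box$
\medskip

Apply Lemma \ref{local} to this thorns, and let $k$, $Z_0$ and $\A$ be the resulting integer, set of edges and family.
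Let $Z=Z_0 \cup \delta(X)$, so $|Z| \leq 2\eta_0$.
Let $Y_1,\ldots,Y_p$ be the nonempty sets of the form $A \cap X$ with $A \in \A$.
Statement 2 follows from Lemma \ref{local}.

Every $A \in \A$ is small and has $|\delta(A)|<|Z_0|+k \leq \beta$.
By Claim 2, $A \cap X \neq X$ and $|\delta(A \cap X)| \leq |\delta(A)|+\mu(A) \leq \eta_0$.
Moreover, $\delta(A \cap X)-Z \subseteq \delta(A)-Z_0$, and the latter set has fewer than $k$ edges.
This proves Statement 1.
\end{pf}

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\eta_0$ be given by Lemma \ref{step} for $d$ and $h+1$, and let $\xi=2\eta_0$ and $\eta=\xi+d$.
The graph $H'$ is non-exceptional, and it has maximum degree $d$ and at most $h+1$ vertices.
An $H'$-immersion contains an $H$-immersion, so $G$ has no $H'$-immersion.
If $|V|<|V(H')|$, then a decomposition with a single node $t$, with $Z_t=\emptyset$ and $k_t=0$, is as required.
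So we may assume that Lemma \ref{step} applies to $G$ and $H'$.

We grow a rooted tree whose nodes are labelled by subsets of $V$, starting from a root with label $V$.
At a node $t$ with label $X$, apply Lemma \ref{step}.
Give $t$ children with labels $Y_1,\ldots,Y_p$, and set $X_t=X-(Y_1 \cup \cdots \cup Y_p)$, $Z_t=Z$ and $k_t=k$.
The labels decrease strictly, so the process ends, and the label of each node is the union of the bags in the subtree rooted there.
Thus we obtain a tree-cut decomposition of adhesion at most $\eta_0$.

The peripheral vertices of $G_t$ represent $Y_1,\ldots,Y_p$ and, unless $t$ is the root, $V-X$.
All of them have degree less than $k_t$ in $G_t-Z_t$, by Statement 1 of Lemma \ref{step} and because $\delta(X) \subseteq Z_t$.
Since $|X_t|<n_{k_t}(H')$, Statements 1 and 2 of the theorem hold.

To obtain Statements 3 and 4, we modify every node $t$ as follows.
Move each vertex $v \in X_t$ whose degree in $G_t-Z_t$ is less than $k_t$ into the bag of its own new leaf adjacent to $t$.
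Then attach to $t$ two more leaves with empty bags.
Give all these leaves the set $Z_t$ and the integer $k_t$.
Each moved vertex $v$ has $|\delta(\{v\})|<k_t+|Z_t| \leq \eta$, so the adhesion is at most $\eta$.

In the new torso at $t$, the vertices of degree at least $k_t$ after the deletion of $Z_t$ are exactly the vertices of the new bag.
In the torso at a new leaf there is no such vertex, whereas $n_{k_t}(H') \geq 1$.
Finally, the leaves of the new tree are exactly the new nodes, and their bags have size at most one.
So Statements 1--4 all hold.
$\Box$

\end{document}
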